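\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\PD}{PD}
\newcommand\MCG{\mathcal{MCG}}
\newcommand\F{{\mathbf F}}
\newcommand\Z{{\mathbf Z}}
\newcommand\hyp{{\mathbf H}}
\newcommand\inv{{-1}}
\newcommand\from{\colon}

\title{Coarse cohomology and Dehn twists in quasi-isometric\\ rigidity of once-punctured mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Mosher--Whyte theorem that the mapping class group of a once-punctured surface of genus $g\ge 2$ is quasi-isometrically rigid. A counting argument in mod~$2$ cohomology shows that quasi-isometries preserve the cosets of the surface group. The action of Dehn twists on the circle at infinity then shows that every quasi-isometry is uniformly close to a left translation.
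\end{abstract}

The first mapping class groups of higher genus known to be determined by their large scale geometry were those of surfaces with one puncture. The purpose of this paper is to give a simpler proof of that result \cite{Mosher:Durham}.

\begin{theorem}[Mosher--Whyte]
\label{TheoremRigid}
Let $S_g^1$ be a closed oriented surface of genus $g\ge2$ with one point removed. Every finitely generated group $K$ quasi-isometric to $\MCG(S_g^1)$ admits a homomorphism $K\to\MCG(S_g^1)$ whose kernel is finite and whose image has finite index.
\end{theorem}

We prove the quantitative form as well; it is Theorem~\ref{TheoremStrong} below. As in \cite{Mosher:Durham}, the group $\MCG(S_g^1)$ is identified with $\Aut(\pi_1S_g)$, so mapping classes are allowed to reverse orientation.

The one substantial input is Harer's contractible complex of dimension $4g-3$, which the original proof also needs. Beyond that we use textbook facts about group cohomology, mapping class groups and the hyperbolic plane. All genera $g\ge2$ are treated at once.

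\paragraph{Contents:}
\begin{enumerate}
\item Earlier proofs, and the reduction to strong QI-rigidity.
\item A cohomological criterion for quasi-isometries to preserve fibers.
\item Verification of the criterion, using Mess subgroups.
\item Dehn twists acting on the circle, and the end of the proof.
\end{enumerate}

\section{Results and techniques in QI-rigidity}

\paragraph{Notation:} Put $\pi=\pi_1S_g$, $G=\MCG(S_g^1)=\Aut(\pi)$ and $Q=\MCG(S_g)=\Out(\pi)$. Identifying $\pi$ with its group of inner automorphisms gives the extension
$$1\to\pi\to G\to Q\to1,$$
in which $x\in G$ acts on $\pi$ by $\gamma\mapsto x\gamma x^\inv$. The cosets of $\pi$ are called \emph{fibers}. A superscript $+$ denotes an orientation preserving subgroup.

Finitely generated groups carry word metrics $d(x,y)=|x^\inv y|$, and $\lambda_a$ denotes left translation by $a$. A map $\Phi$ is an \emph{$L$-quasi-isometry} if its image is $L$-dense and
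$$L^\inv d(x,y)-L\le d(\Phi x,\Phi y)\le L\,d(x,y)+L.$$
It is \emph{based} if $\Phi(1)=1$. A based $L$-quasi-isometry has a based coarse inverse whose constants depend only on $L$. Two maps are \emph{close} if they are at finite sup distance.

\begin{theorem}[Mosher--Whyte; strong QI-rigidity]
\label{TheoremStrong}
For every $L$ there is an $A$ with the following property. If $\Phi$ is an $L$-quasi-isometry of $G$, then some $h\in G$ satisfies $d(\Phi(x),hx)\le A$ for all $x\in G$.
\end{theorem}

The passage from this to Theorem~\ref{TheoremRigid} is standard.

\begin{proof}[Proof of Theorem \ref{TheoremRigid}, assuming Theorem \ref{TheoremStrong}]
If $\lambda_a$ and $\lambda_b$ are close, then $a^\inv b$ has finitely many conjugates, so it centralizes a finite index subgroup of $\pi$. Since roots in $\pi$ are unique, it centralizes $\pi$, and $a=b$.

Choose a based quasi-isometry $\Theta\from K\to G$ and a based coarse inverse $\bar\Theta$. The maps $\Theta\lambda_k\bar\Theta$, $k\in K$, are $L$-quasi-isometries for a single $L$. Each is therefore within distance $A$ of $\lambda_{\rho(k)}$ for some $\rho(k)\in G$. By the first paragraph $\rho(k)$ is unique and $\rho$ is a homomorphism. Evaluation at $1$ gives $d(\Theta(k),\rho(k))\le A$. Thus $\rho$ is a quasi-isometry, so its kernel is finite and its image has finite index.
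\end{proof}

\paragraph{Earlier proofs.} The proof in \cite{Mosher:Durham} has two halves. The first, due to Whyte, shows that quasi-isometries preserve fibers. It studies supports of top dimensional uniformly finite cycles in a fibered model space, and shows that the cycles carried by Mess subgroups coarsely separate points of the base. The second half, which builds on \cite{FarbMosher} and is generalized in \cite{Mosher:Fiber}, studies pseudo-Anosov mapping tori. It depends on Thurston's hyperbolization theorem, Schwartz's pattern rigidity theorem, Masur's criterion for unique ergodicity, and the Bowditch--Mosher characterization of hyperbolic surface bundles over lines.

Rigidity for general nonexceptional surfaces was later proved by Hamenst\"adt \cite{Hamenstadt}, Behrstock--Kleiner--Minsky--Mosher \cite{BKMM}, Bowditch \cite{Bowditch} and Behrstock--Hagen--Sisto \cite{BHS}. The last three proofs use the Masur--Minsky theory and asymptotic cones to control top dimensional flats, and finish with Ivanov's theorem on automorphisms of the curve complex. Those results are more general than ours, but we need none of their machinery, nor any of the four theorems listed in the previous paragraph.

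\paragraph{Technique: counting cohomology classes.} We keep the two-part outline of \cite{Mosher:Durham}, as well as Whyte's idea of exploiting Mess subgroups through the curves that they fix. In place of supports of cycles we use stabilizers of cohomology classes. The closest precedents are Kleiner's mobility sets, described in \cite{Margolis:splittings}, and Margolis's work \cite{Margolis:normal} on preservation of fibers when the quotient has infinitely many ends. In particular, Margolis uses the finiteness of the set of mod~$2$ classes supported in a ball.

\paragraph{Technique: Dehn twists.} As in \cite{FarbMosher,Mosher:Fiber}, a fiber preserving quasi-isometry induces a homeomorphism $h$ of the circle $\partial\pi$. The main simplification is to examine $h^\inv\pi h$ using Dehn twists, whose dynamics on the circle go back to Nielsen and are elementary. The resulting Theorem~\ref{TheoremTwist} is in the spirit of the Kapovich--Leeb theorem that quasi-isometries preserve the pieces of a graph manifold \cite{KapovichLeeb}, though it does not use that theorem.

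\section{Coarse cohomology and fiber preserving quasi-isometries}

Throughout, $\F$ is the field with two elements. Our reference for group cohomology is \cite{Brown}.

\subsection{Coarse cohomology}

We recall Roe's description \cite{Roe} of $H^*(\Gamma;\F\Gamma)$ for a finitely generated group $\Gamma$. A \emph{coarse $n$-cochain} is a function $c\from\Gamma^{n+1}\to\F$ whose support contains, for each $r$, only finitely many tuples of diameter $\le r$. With the usual simplicial coboundary these form a complex, whose cohomology we write as $HX^*(\Gamma)$.

The tuples of diameter $\le r$ fall into finitely many $\Gamma$-orbits. So $c$ is coarse exactly when it has finite support on every orbit, and the formula
$$c\longmapsto\Bigl(\sigma\mapsto\sum_{a\in\Gamma}c(a^\inv\sigma)\,a\Bigr)$$
identifies the coarse cochain complex with $\Hom_\Gamma(\F[\Gamma^{*+1}],\F\Gamma)$. Hence
$$HX^n(\Gamma)=H^n(\Gamma;\F\Gamma).$$

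A quasi-isometry $\Phi$ pulls coarse cochains back to coarse cochains, and induces a map $\Phi^*$ on $HX^n$. Close quasi-isometries induce the same map, because the usual prism operator between them preserves coarse cochains. In particular $\Phi^*$ is an isomorphism. The right action of $\Gamma$ on $H^n(\Gamma;\F\Gamma)$, which comes from right multiplication on $\F\Gamma$, is given by $z\cdot a=\lambda_a^*z$.

\begin{lemma}
\label{LemmaFinite}
Let $\Gamma$ be of type $\FP_\infty$. For each $z\in HX^n(\Gamma)$ and each $L$, the set
$$\{\Phi^*z : \Phi \text{ is a based $L$-quasi-isometry of }\Gamma\}$$
is finite.
\end{lemma}

\begin{proof}
Take a resolution $E_*$ of $\F$ by finitely generated free $\F\Gamma$-modules, and an equivariant chain homotopy equivalence $\iota\from E_*\to\F[\Gamma^{*+1}]$. For some $r$, the image $\iota(E_n)$ involves only tuples of diameter $\le r$. A cocycle vanishing on all such tuples pulls back to zero under $\iota$. So the class of a coarse $n$-cocycle is determined by its values on tuples of diameter $\le r$.

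Let $c$ represent $z$. If $\sigma$ has diameter $\le r$ and $c(\Phi\sigma)\ne0$, then $\Phi\sigma$ is one of the finitely many tuples of diameter $\le Lr+L$ in the support of $c$. As $\Phi$ is based, $\sigma$ lies in a ball about $1$ whose radius is independent of $\Phi$. There are only finitely many $\F$-valued functions on the $(n+1)$-tuples in that ball.
\end{proof}

\subsection{Application to normal subgroups}

\begin{theorem}
\label{TheoremCriterion}
Let $\Gamma$ be of type $\FP_\infty$ and let $N$ be a finitely generated normal subgroup. Suppose that for some $n$:
\begin{enumerate}
\item[(i)] $N$ acts trivially on $HX^n(\Gamma)$;
\item[(ii)] $N$ has finite index in the pointwise stabilizer $\Stab(Z)$ of some finite set $Z\subset HX^n(\Gamma)$.
\end{enumerate}
Then for every $L$ there are $A,L'$ such that the restriction to $N$ of any based $L$-quasi-isometry of $\Gamma$ is within distance $A$ of a based $L'$-quasi-isometry of $N$.
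\end{theorem}

\begin{proof}
Let $\Phi$ be a based $L$-quasi-isometry, let $\gamma\in N$, and put $a=\Phi(\gamma)$. Then $\lambda_a^\inv\Phi\lambda_\gamma$ is also a based $L$-quasi-isometry. Let $\Psi$ be a based coarse inverse for it, with constants depending only on $L$. Since $\lambda_a$ is close to $\Phi\lambda_\gamma\Psi$, hypothesis (i) gives
$$\lambda_a^*=\Psi^*\lambda_\gamma^*\Phi^*=(\Phi\Psi)^*.$$
The quasi-isometry $\Phi\Psi$ is based and its constants depend only on $L$. By Lemma~\ref{LemmaFinite}, the tuple $(z\cdot a)_{z\in Z}$ lies in a finite set depending only on $L$. This tuple determines the coset $\Stab(Z)a$, so by (ii) the element $a$ lies in a finite union of cosets of $N$ depending only on $L$. Therefore $\Phi(N)$ lies within some distance $A=A(L)$ of $N$.

Choose a based map $\phi\from N\to N$ within distance $A$ of $\Phi|_N$. In the same way, obtain $\bar\phi\from N\to N$ from a based coarse inverse of $\Phi$. Balls in $\Gamma$ are finite, so a bound on the $\Gamma$-distance between two points of $N$ gives a bound on their $N$-distance. Applied to the images of adjacent points of $N$, this shows that $\phi$ and $\bar\phi$ are Lipschitz in the word metric of $N$. It also shows that $\phi\bar\phi$ and $\bar\phi\phi$ are close to the identity in that metric. All the bounds depend only on $L$, so $\phi$ is an $L'$-quasi-isometry with $L'=L'(L)$.
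\end{proof}

\section{The surface group extension and its Mess subgroups}

In this section we prove that quasi-isometries of $G$ preserve fibers, in the following form.

\begin{theorem}[Whyte]
\label{TheoremFibers}
For every $L$ there are $A,L'$ such that the restriction to $\pi$ of any based $L$-quasi-isometry of $G$ is within distance $A$ of a based $L'$-quasi-isometry of $\pi$.
\end{theorem}

We shall check the hypotheses of Theorem~\ref{TheoremCriterion} with $n=4g-3$.

\subsection{Dimension of $\MCG(S_g^1)$}

\begin{theorem}[Harer \cite{Harer}; see also \cite{Hatcher}]
The group $G^+$ acts cellularly, properly and cocompactly on a contractible cell complex of dimension $n=4g-3$.
\end{theorem}

Fix a torsion free subgroup of finite index in $Q^+$ \cite[Chapter 6]{FarbMargalit}, and let $G_0$ be its preimage in $G$. Then $G_0$ is torsion free, so it acts freely on Harer's complex. The cellular chains give a resolution
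\begin{equation}
\label{EqResolution}
0\to C_n\to\cdots\to C_0\to\F\to0
\end{equation}
by finitely generated free $\F G_0$-modules. The same holds over $\Z$, so $G_0$ and its finite index overgroup $G$ are of type $\FP_\infty$.

\subsection{Mess subgroups}

We write $\PD(k)$ for Poincar\'e duality of dimension $k$. This property passes to subgroups of finite index, and an extension of a $\PD(k)$ group by a $\PD(l)$ group is $\PD(k+l)$ \cite{JohnsonWall}. The following construction is due to Mess \cite{Mess}.

\begin{lemma}
\label{LemmaMess}
For each $g\ge2$, the group $\MCG^+(S_g)$ has a $\PD(4g-5)$ subgroup $M_g$ that fixes the isotopy class of a nonseparating simple closed curve.
\end{lemma}

\begin{proof}
Let $M_2\cong\Z^3$ be generated by the twists about three disjoint, nonisotopic, nonseparating curves. Given $M_g$, let $\Sigma$ be $S_g$ minus an open disc, and let $\MCG(\Sigma,\partial\Sigma)$ be its mapping class group rel boundary. This group maps onto $\MCG^+(S_g)$, and the kernel is the fundamental group of the unit tangent bundle of $S_g$ \cite[\S4.2]{FarbMargalit}, a $\PD(3)$ group. The preimage $M'$ of $M_g$ is therefore $\PD(4g-2)$.

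Glue a one-holed torus to $\Sigma$ to form $S_{g+1}$. This embeds $M'$ in $\MCG^+(S_{g+1})$ \cite[Theorem 3.18]{FarbMargalit}. Let $T$ be the twist about a nonseparating curve $c$ in the torus. It commutes with $M'$. No nontrivial power of $T$ lies in $M'$, because $M'$ acts trivially on the homology of the torus. Hence $M_{g+1}=M'\times\langle T\rangle$ is $\PD(4g-1)$, and it fixes $c$.
\end{proof}

\subsection{Stabilizers of cohomology classes}

\begin{proof}[Proof of Theorem \ref{TheoremFibers}]
Put $V=HX^n(G)=H^n(G;\F G)$.

\paragraph{Step 1: $\pi$ acts trivially on $V$.} The group $\pi$ is $\PD(2)$ and $\F G$ is a free $\F\pi$-module. So $H^q(\pi;\F G)\cong H_{2-q}(\pi;\F G)$ vanishes for $q\ne2$, and equals $\F[\pi\backslash G]$ for $q=2$. The Hochschild--Serre spectral sequence therefore gives an isomorphism
$$V\cong H^{n-2}(Q;\F[\pi\backslash G]).$$
By naturality in the coefficients, it respects right multiplication by $G$. Since $\pi$ is normal, it acts trivially on the right of $\pi\backslash G$, and hence on $V$.

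\paragraph{Step 2: A class whose stabilizer virtually fixes a curve.} Let $G$ act on isotopy classes of curves in $S_g$ through $Q$. Let $P$ be the intersection of $G_0$ with the preimage of $M_g$. It is an extension of $\pi$ by a finite index subgroup of $M_g$. So $P$ is a $\PD(n)$ group, $H_n(P;\F)=\F$, and $P$ fixes a nonseparating curve $c$.

The inclusion $G_0\to G$ is a $G_0$-equivariant quasi-isometry, so $V\cong H^n(G_0;\F G_0)$ as right $G_0$-modules. Writing $C_k^*=\Hom_{G_0}(C_k,\F G_0)$, we see from \eqref{EqResolution} that $V$ is the cokernel of $C_{n-1}^*\to C_n^*$. For any right $\F G_0$-module $B$ we have $\Hom_{G_0}(C_k^*,B)=B\otimes_{G_0}C_k$, because $C_k$ is finitely generated and free. This yields the familiar identity
$$\Hom_{G_0}(V,B)=\ker\bigl(B\otimes_{G_0}C_n\to B\otimes_{G_0}C_{n-1}\bigr)=H_n(G_0;B).$$
For $B=\F[P\backslash G_0]$, the right side is $H_n(P;\F)\neq0$ by Shapiro's lemma. So there is a nonzero $G_0$-equivariant map
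$$\theta\from V\to\F[P\backslash G_0].$$

Choose $z\in V$ with $\theta(z)\ne0$. The support of $\theta(z)$ is a nonempty finite set of cosets $Pa$, and the stabilizer of $z$ in $G_0$ permutes them. For any such coset, a finite index subgroup of $\Stab_G(z)$ lies in $a^\inv Pa$, and so fixes the nonseparating curve $a^\inv(c)$.

\paragraph{Step 3: Filling the surface.} The group $G$ is transitive on nonseparating curves. By translating $z$, we find for each such curve a class in $V$ whose stabilizer virtually fixes it. Choose finitely many nonseparating curves that fill $S_g$, and let $Z$ consist of one such class for each. A finite index subgroup of $\Stab(Z)$ fixes all these curves. Only finitely many elements of $Q$ do so, by the Alexander method \cite[\S2.3]{FarbMargalit}. Hence $\pi$ has finite index in $\Stab(Z)$, and Theorem~\ref{TheoremCriterion} applies.
\end{proof}

\section{Dynamical techniques: Dehn twists on the circle at infinity}

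\subsection{A hyperbolic structure and its circle}
\label{SectionCircle}

We use a classical hyperbolic structure on $S_g$ made of four right angled polygons.

\paragraph{The tiling.} Let $m=2g+2$. Let $W$ be the group generated by the reflections $s_1,\dots,s_m$ in the consecutive sides of a regular right angled $m$-gon in $\hyp^2$, with indices taken mod $m$. The translates of the polygon tile $\hyp^2$, and the edges of the tiling line up into geodesics called \emph{walls}. Let $\ell_i$ be the wall fixed by $s_i$, and say that its $W$-translates have \emph{type}~$i$. At each vertex two walls cross, of types $i$ and $i+1$ for some $i$. Thus walls of the same type are disjoint. The group $W$ is transitive on the vertices with a given pair of types.

Define $W\to(\Z/2)^2$ by sending $s_i$ to $(1,0)$ for odd $i$ and to $(0,1)$ for even $i$. This map is injective on point stabilizers, so its kernel acts freely. The kernel also preserves orientation. The quotient surface has $4$ faces, $2m$ edges and $m$ vertices, so its Euler characteristic is $2-2g$. We identify the quotient with $S_g$ and the kernel with $\pi$. Two properties will be needed.
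\begin{itemize}
\item[(W1)] The walls of type $i$ are the lifts of one simple closed geodesic in $S_g$. Indeed they are disjoint, and they form one $\pi$-orbit because $s_i$ and $s_{i+1}$ preserve $\ell_i$ and generate $W/\pi$.
\item[(W2)] $\pi$ is the only torsion free subgroup of index $2$ in $W^+$. Indeed $W^+$ is generated by the involutions $s_is_{i+1}$, and a homomorphism $W^+\to\Z/2$ with torsion free kernel is nontrivial on each of them.
\end{itemize}

\paragraph{The circle.} Fix $o\in\hyp^2$. By means of the orbit map $\gamma\mapsto\gamma o$, we regard based quasi-isometries of $\pi$ as quasi-isometries of $\hyp^2$ fixing $o$, with controlled change of constants. A quasi-isometry $\phi$ of $\hyp^2$ induces a homeomorphism $\partial\phi$ of $S^1=\partial\hyp^2$. This respects composition, and close maps induce the same homeomorphism. By the Morse lemma there is a $D$, depending only on the constants of $\phi$, such that $\phi$ takes each geodesic into the $D$-neighborhood of the geodesic with the image endpoints. Likewise $\phi$ takes the center of each ideal triangle to within $D$ of the center of the triangle with the image vertices. See \cite[III.H]{BridsonHaefliger}.

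In particular $G=\Aut(\pi)$ acts on $S^1$, extending the action of $\pi$. A homeomorphism commuting with $\pi$ fixes the attracting fixed points of its elements, which are dense, and so is the identity. It follows that $G$ is identified with the normalizer of $\pi$ in the homeomorphism group of $S^1$.

Call a family of homeomorphisms of $S^1$ \emph{uniform} if, for a single $L$, its members are all boundary maps of $L$-quasi-isometries of $\hyp^2$. The family $\pi$ is uniform. The inverse of a uniform family is uniform, as is the product of two uniform families. A sequence $u_k$ \emph{keeps $\xi,\xi'\in S^1$ apart} if the distance in $S^1$ between $u_k\xi$ and $u_k\xi'$ is bounded away from zero.

\begin{lemma}
\label{LemmaUniform}
\begin{enumerate}
\item[(a)] A uniform sequence that keeps some three points pairwise apart keeps every two distinct points apart.
\item[(b)] For each $L$, only finitely many elements of $G$ are boundary maps of based $L$-quasi-isometries of $\pi$.
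\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the sequence as $u_k=\partial\phi_k$, with uniform constants. The ideal triangles spanned by the images of the three points have their centers in a bounded set, so the points $\phi_k(o)$ are bounded. For $\xi\ne\xi'$, the geodesic from $u_k\xi$ to $u_k\xi'$ therefore passes within a bounded distance of $o$.

(b) Suppose $a=\partial\phi\in G$ with $\phi(o)=o$, and let $\tau$ be an ideal triangle centered at $o$. The center of $a\tau$ is within $D$ of $o$. For $\gamma\in\pi$, the center of $a\gamma\tau=(a\gamma a^\inv)a\tau$ is within $D$ of $\phi(\gamma o)$. Hence
$$d(o,\,a\gamma a^\inv o)\le d(o,\phi(\gamma o))+2D,$$
which is bounded in terms of $L$ and $\gamma$. So there are only finitely many possibilities for the image of each generator of $\pi$ under the automorphism $a$.
\end{proof}

\subsection{Proof of strong QI-rigidity}

The following theorem takes the place of pseudo-Anosov dynamics. We apply it first, and prove it in Section~\ref{SectionTwist}. Geodesics of $\hyp^2$ are identified with their pairs of endpoints.

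\begin{theorem}
\label{TheoremTwist}
Let $f$ be a homeomorphism of $S^1$ such that the family $\{xfx^\inv: x\in G\}$ is uniform. Then for every simple closed geodesic $c$ in $S_g$, the map $f$ permutes the lifts of $c$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{TheoremStrong}]
Let $\Phi$ be an $L$-quasi-isometry of $G$. After composing with a left translation, we may assume that it is based.

\paragraph{Step 1: The boundary map.} For each $x\in G$, the map $y\mapsto\Phi(x)^\inv\Phi(xy)$ is a based $L$-quasi-isometry of $G$. By Theorem~\ref{TheoremFibers}, its restriction to $\pi$ is close to a based $L'$-quasi-isometry $\phi_x$ of $\pi$, where $L'$ depends only on $L$. Put $k_x=\partial\phi_x$ and $h=k_1$. The family $\{k_x\}$ is uniform.

Fix $x$, and write $\approx$ for closeness of maps $\pi\to G$ in the variable $\gamma$. Right multiplication by a fixed element moves points a bounded distance, so
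$$\phi_1(x\gamma x^\inv)\approx\Phi(x\gamma x^\inv)\approx\Phi(x\gamma)\approx\Phi(x)\phi_x(\gamma)\approx\Phi(x)\phi_x(\gamma)\Phi(x)^\inv.$$
The first and last maps take values in $\pi$, so they are also close in the word metric of $\pi$. Passing to the circle, we obtain
\begin{equation}
\label{EqBoundary}
h\,x=\Phi(x)\,k_x\qquad\text{for all }x\in G.
\end{equation}

\paragraph{Step 2: $h^\inv\pi h\subset W$.} Let $f=h^\inv\gamma h$ with $\gamma\in\pi$. By \eqref{EqBoundary},
$$x^\inv fx=k_x^\inv\bigl(\Phi(x)^\inv\gamma\,\Phi(x)\bigr)k_x\in k_x^\inv\pi k_x,$$
so the $G$-conjugates of $f$ form a uniform family. By Theorem~\ref{TheoremTwist} and (W1), $f$ permutes the walls of each type. It preserves crossing, which is the linking of endpoints. Thus $f(\ell_1)$ and $f(\ell_2)$ cross at a vertex of type $\{1,2\}$, and for some $w\in W$ the map $f'=wf$ preserves both $\ell_1$ and $\ell_2$. Multiplying $w$ by an element of $\langle s_1,s_2\rangle$, we arrange that $f'$ fixes all four of their endpoints.

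Call a wall \emph{fixed} if $f'$ fixes both of its endpoints. Suppose that two crossing walls $\ell,\ell'$ are fixed. Then $f'$ preserves each of the two open arcs bounded by the endpoints of $\ell$, and is increasing on each. The walls crossing $\ell$ do so at right angles and at equally spaced points. Their endpoints in either arc therefore form an $f'$-invariant set ordered like $\Z$. One point of this set is fixed, so all are. Hence every wall crossing $\ell$ is fixed.

The union of the walls is connected, so by induction every wall is fixed. Endpoints of walls are dense in $S^1$. Thus $f'$ is the identity, and $f\in W$.

\paragraph{Step 3: $h\in G$.} The group $\pi'=h^\inv\pi h$ preserves the orientation of $S^1$, so it is a torsion free subgroup of $W^+$. The hyperbolic surface $\hyp^2/\pi'$ has fundamental group isomorphic to $\pi$. It is therefore closed of genus $g$, with the same area as $\hyp^2/\pi$. So $\pi'$ has index $2$ in $W^+$, and $\pi'=\pi$ by (W2). Thus $h$ normalizes $\pi$, which means that $h\in G$.

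\paragraph{Step 4: The distance bound.} By \eqref{EqBoundary}, each $k_x=\Phi(x)^\inv hx$ now lies in $G$. By Lemma~\ref{LemmaUniform}(b), it lies in a finite subset of $G$ depending only on $L$. Hence $d(\Phi(x),hx)=|k_x|$ is bounded in terms of $L$ alone.
\end{proof}

\subsection{Proof of Theorem \ref{TheoremTwist}}
\label{SectionTwist}

Call the lifts of $c$ \emph{lines}, and the components of their complement in $\hyp^2$ \emph{regions}. The lines form a locally finite family, and no two share an endpoint. The ideal boundary $\Lambda_R\subset S^1$ of a region $R$ is a Cantor set, since it is the limit set of the fundamental group of a component of $S_g-c$. The components of $S^1-\Lambda_R$ are called the \emph{gaps} of $R$. They are the open arcs cut off by the boundary lines of $R$, and their closures are pairwise disjoint. The ideal boundaries of distinct regions have at most two points in common.

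Let $T$ be a Dehn twist about $c$, supported in a thin annulus. For each region $R$, there is a unique lift of $T$ that is the identity on the part of $R$ outside the lifted annuli. Let $t_R\in G$ be its boundary map. Then $t_R$ fixes $\Lambda_R$ pointwise and preserves every gap of $R$. All the $t_R$ have the same image in $Q$.

\paragraph{Step 1: The powers of $t_R$ collapse each gap of $R$.} Let $I$ be a gap of $R$, cut off by the line $\ell$. We claim that $t_R^k$ converges pointwise on $I$ to a single endpoint of $I$ as $k\to+\infty$.

Let $R_1$ be the region on the other side of $\ell$. Then $t_R=\gamma\,t_{R_1}$, where $\gamma$ generates the stabilizer of $\ell$ in $\pi$. Since $\gamma$ preserves $R_1$, it commutes with $t_{R_1}$, and so
$$t_R^k=\gamma^k\,t_{R_1}^k.$$
A point of $I$ lies either in $\Lambda_{R_1}$ or in a gap of $R_1$ whose closure is contained in $I$. In both cases its $t_{R_1}$-orbit stays in a compact subset of $I$. On that subset, $\gamma^k$ converges uniformly to the attracting endpoint of $\ell$. This proves the claim.

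\paragraph{Step 2: Choosing a target region.} Fix a region $R$. As $\Lambda_R$ is uncountable, it contains distinct points $\xi_1,\xi_2,\xi_3$ whose images $\eta_i=f(\xi_i)$ are not endpoints of lines. We claim that there is a region $R'$ no gap of which contains two of the $\eta_i$.

Start from any region. Whenever one of its gaps contains two of the $\eta_i$, cross the line that cuts off this gap. The gap pointing back contains at most one $\eta_i$, so the successive gaps chosen are strictly nested. Each contains two of the $\eta_i$, so the lines crossed all meet a fixed compact subset of $\hyp^2$. By local finiteness the process stops, at a region $R'$ as claimed.

Each $\eta_i$ either lies in a gap of $R'$, or is a point of $\Lambda_{R'}$ lying in the closure of no gap. The $t_{R'}$-orbits of $\eta_1,\eta_2,\eta_3$ therefore lie in three disjoint compact sets.

\paragraph{Step 3: $f(\Lambda_R)\subset\Lambda_{R'}$.} For $k\ge0$ put
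$$u_k=t_{R'}^k\,f\,t_R^{-k}=\bigl(t_{R'}^k\,t_R^{-k}\bigr)\bigl(t_R^k\,f\,t_R^{-k}\bigr).$$
The first factor lies in $\pi$ and the second is a $G$-conjugate of $f$, so this sequence is uniform. On $\Lambda_R$ we have $u_k=t_{R'}^kf$. By Step~2 the sequence keeps $\xi_1,\xi_2,\xi_3$ pairwise apart. By Lemma~\ref{LemmaUniform}(a) it keeps any two points of $\Lambda_R$ apart.

In view of Step~1, no gap of $R'$ can then contain two points of $f(\Lambda_R)$. But gaps are open and $f(\Lambda_R)$ has no isolated points. So $f(\Lambda_R)$ misses every gap of $R'$, that is, $f(\Lambda_R)\subset\Lambda_{R'}$.

\paragraph{Step 4: Lines are permuted.} The hypothesis of the theorem also holds for $f^\inv$, so $f^\inv(\Lambda_{R'})\subset\Lambda_{R''}$ for some region $R''$. Then $\Lambda_R\subset\Lambda_{R''}$, which forces $R''=R$ and $f(\Lambda_R)=\Lambda_{R'}$. Consequently $f$ takes the gaps of $R$ to the gaps of $R'$, and the boundary lines of $R$ to those of $R'$. Every line bounds a region, so $f$ takes lines to lines. The same is true of $f^\inv$. This proves Theorem~\ref{TheoremTwist}, and with it Theorems~\ref{TheoremStrong} and~\ref{TheoremRigid}. \qed

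\end{document}
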